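\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\dkpp{$D^+\to K^-\pi^+\pi^+$}
\def\sth{s_{\rm th}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Q{\mathcal{Q}}
\def\P{\mathcal{P}}

\title{Three-body final state interactions in \dkpp\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the time-ordered three-body rescattering series for \dkpp\ converges geometrically on the whole Dalitz plot, with physical masses and no cutoff. With the isospin $1/2$ $K\pi$ S wave as input, the ratio is at most $0.9$ for every regular, causal and unitary amplitude, whatever its resonances and inelasticity. With isospin $3/2$ included, the series converges whenever both amplitudes stay below $20\pi$ on one line of the complex $s$ plane. Both results also hold for heavier parents.
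\end{abstract}

\section{Introduction}

The decay \dkpp\ gives access to the $K\pi$ S wave down to threshold. The phase extracted from it by E791 \cite{E791} and FOCUS \cite{FOCUS} differs from the elastic phase measured by LASS \cite{LASS}. Magalh\~aes \emph{et al.} \cite{source,long} attributed the difference to three-body final state interactions (FSIs). They expanded a Faddeev-like equation in the number of $K\pi$ collisions and found that, for a vector weak vertex, the leading term follows the FOCUS phase up to a constant. Their truncation rests on the observation that later terms seem to be smaller.

The behaviour of such series has since been studied numerically, with mixed results. Guimar\~aes \emph{et al.} \cite{LF} added isospin $3/2$ in a light-front model and found the three-loop term negligible. Fast convergence was also seen in a model of $a_1$ decay \cite{Sak}. On the other hand, Nakamura \cite{Nak} found that coupled-channel rescattering can almost triple the $D^+$ width. Niecknig and Kubis \cite{NK} found that the iteration of their Khuri--Treiman equations fails for this decay. Each of these findings concerns a particular two-body input, and we know of no proof of convergence. Here we give one that covers whole classes of inputs.

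We use the three-dimensional, time-ordered form of the ladder, as in current unitary three-body amplitudes \cite{Mai,Feng}. As in refs.~\cite{source,LF}, we leave out P waves, $\pi\pi$ interactions and three-body forces. Units are GeV, with $m=M_\pi=0.1396$, $\mu=M_K=0.4937$ and a parent mass $M\ge M_D=1.8696$. We write
\[
\sth=(\mu+m)^2,\qquad \rho(s)=\sqrt{(1-\sth/s)\,(1-(\mu-m)^2/s)} .
\]

The $K\pi$ amplitude equals $(16\pi/\rho)\,e^{i\delta}\sin\delta$ in the elastic region. We need three properties.
\begin{itemize}
\item A function is \emph{regular} if it is analytic for $\Im s>0$, continuous up to the real axis for $s\ge\sth$, and bounded on $\{\Im s\ge\epsilon\}\cup\{\Re s\ge\sth,\ \Im s\ge0\}$ for each $\epsilon>0$.
\item $T$ is \emph{unitary} if $\Im T\ge\rho|T|^2/16\pi$ for $s>\sth$. This allows any inelasticity.
\item $T$ is \emph{causal} if $\Im T\ge0$ for $\Im s>0$. This is the Herglotz property of amplitudes built from $s$-channel states of positive norm.
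\end{itemize}
These are conditions on the model amplitude that enters the ladder. The $I=1/2$ chiral amplitude of refs.~\cite{source,long} meets all three. It reads $T=\mathcal K/D$ with $D=1+(C_0+\bar\Omega)\mathcal K$, where $\bar\Omega$ is the subtracted $K\pi$ loop, $C_0$ is a real constant, and
\begin{align*}
\mathcal K&=\frac1{F^2}\Big[\frac{5s}{8}-\frac{\mu^2+m^2}{4}-\frac{3(\mu^2-m^2)^2}{8s}\Big]-\frac{\alpha(s)}{s-m_R^2},\\
\alpha&=\frac{3}{2F^4}\big[c_d\,s-(c_d-c_m)(\mu^2+m^2)\big]^2 .
\end{align*}
One finds
\[
\frac{\Im\mathcal K}{\Im s}=\frac{5}{8F^2}-\frac{3c_d^2}{2F^4}+\frac{3(\mu^2-m^2)^2}{8F^2|s|^2}+\frac{\alpha(m_R^2)}{|s-m_R^2|^2}.
\]
This is positive if $c_d^2<5F^2/12$, as it is for the fitted values $c_d=0.0352$, $F=0.1027$. Since $\Im\bar\Omega<0$ for $\Im s>0$, the function $-1/T=-1/\mathcal K-C_0-\bar\Omega$ then has positive imaginary part, and $T$ is causal. It is unitary by construction. It is regular because its scattering length is finite and $1/T$ grows like $\ln s$.

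The weak vertex enters through a driving term $a_0(s)$, which contains the two-body FSIs. We assume only that $a_0$ and $s\,a_0$ are regular. After the subtractions of ref.~\cite{long}, eqs.~(41) and (42) there, the amplitudes $A_a$ and $A_c$ of ref.~\cite{source} reduce to one series $a(s)$, with $A_a\propto a$ and $A_c\propto a-1$. Its driving term $a_0=1/D=T/\mathcal K$ satisfies our assumption.

\section{Three-body FSIs}

Let $\mathbf p$ be the momentum of the spectator pion in the parent rest frame, $\omega_p=\sqrt{m^2+p^2}$ and $s_p=M^2+m^2-2M\omega_p+i\epsilon$. The Faddeev component of the decay amplitude is $a=\sum_{n\ge0}a_n$, with
\begin{equation}
a_{n+1}(s_p)=T(s_p)\,\Lambda\int\!\frac{d^3q}{(2\pi)^3\,2\omega_q}\,
\frac{a_n(s_q)}{2E\,(\omega_p+\omega_q+E-M-i\epsilon)} .
\label{ladder}
\end{equation}
Here $E=\sqrt{\mu^2+(\mathbf p+\mathbf q)^2}$, and $\epsilon\to0^+$ is taken at the end in each term. The kernel is that of ref.~\cite{Feng}, eqs.~(2.1) and (2.4), for S-wave pairs.

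If only $I=1/2$ is kept, the recoupling factor is $\Lambda=2/3$. With both isospins, $a_n$ has two components and
\[
T=\begin{pmatrix}T_{1/2}&0\\0&T_{3/2}\end{pmatrix},\qquad
\Lambda=\frac13\begin{pmatrix}2&\sqrt5\\ \sqrt5&-2\end{pmatrix}.
\]
This $\Lambda$ exchanges the two pions in the space of total isospin $3/2$.

\begin{theorem}
Let $M\ge M_D$, and let $T$, $a_0$ and $s\,a_0$ be regular. Define $r$ in either of two ways.
\begin{enumerate}
\item[(i)] If only $I=1/2$ is kept and $T$ is causal and unitary, let $r=0.9$.
\item[(ii)] If both isospins are kept, let $t_1$ and $t_3$ be the suprema of $|T_{1/2}|/16\pi$ and $|T_{3/2}|/16\pi$ on the half-line $\Re s=(M-m)^2$, $\Im s>0$. Let
\[
r=0.8\,\nu,\qquad \nu=\frac{|t_1-t_3|}{3}+\sqrt{\frac{(t_1-t_3)^2}{9}+t_1t_3}\ \le\ \max(t_1,t_3).
\]
\end{enumerate}
Then there is a constant $C$, independent of $n$ and $s$, such that
\begin{equation}
|a_n(s)|\le C\,r^n\qquad\text{for all }n\ge0\text{ and }\sth\le s\le(M-m)^2 .
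\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Write $a_n=Tf_n/p$ for $n\ge1$. The angular integration turns eq.~(\ref{ladder}) into
\begin{equation}
f_{n+1}(p)=\frac{\Lambda}{16\pi^2}\int\frac{dq}{\omega_q}\,L(p,q)\,T(s_q)f_n(q),
\qquad L=\int_{E_-}^{E_+}\frac{dE}{E-X},
\label{rec}
\end{equation}
where $E_\pm=\sqrt{\mu^2+(q\pm p)^2}$ and $X=M-\omega_p-\omega_q+i\epsilon$. For $n=0$, $Tf_0$ stands for $q\,a_0$.

We move both momenta to the contour
\[
\Gamma:\quad \omega_q=m-iy,\qquad s_q=(M-m)^2+2iMy,\qquad y>0 .
\]
It starts at the upper end of the Dalitz plot and rises vertically into the physical sheet. Appendix~\ref{B} justifies this move.

Appendix~\ref{A} defines a bounded positive weight $h$ on $\Gamma$, and we use the norm $\|f\|=\sup_\Gamma|f|/h$. In case (i), Lemmas~\ref{two} and \ref{rows} give
\[
\|f_{n+1}\|\le\tfrac23\times1.34\,\|f_n\| .
\]
In case (ii), put $N={\rm diag}(\sqrt{t_1},\sqrt{t_3})$, dropping a channel if its amplitude vanishes. The symmetric matrix $N\Lambda N$ has trace $2(t_1-t_3)/3$ and determinant $-t_1t_3$, so its norm is $\nu$. The matrix $N^{-1}TN^{-1}$ has norm at most $16\pi$ on $\Gamma$. Lemma~\ref{rows} then gives
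\[
\|Nf_{n+1}\|\le\frac{2.48}{\pi}\,\nu\,\|Nf_n\| .
\]
In both cases the factor is a number $r_0<r$, and $\|f_1\|$ is finite by eq.~(\ref{crude}). Hence $|f_n|\le Cr_0^n$ on $\Gamma$. Appendix~\ref{B} shows that this implies $|f_n(p)|\le Cp\,r^n$ for all physical $p$, which is eq.~(\ref{main}).
\end{proof}

When $r<1$, the series converges uniformly on the Dalitz plot. On $\Gamma$, its sum is the only solution of the integral equation with finite norm. The terms beyond order $n$ have total norm at most $r/(1-r)$ times that of the $n$-th term.

The production phase converges as well. Let $A$ be the full amplitude and $A^{(n)}$ its truncation at order $n$. With a new constant $C$,
\[
|\arg A-\arg A^{(n)}|\le\arcsin\big(Cr^{n}/|A|\big)
\]
wherever the argument of the arcsine is below one.

Part (i) uses no scattering data. In particular, it covers the time-ordered series for $A_a$ and $A_c$ with the chiral amplitude of ref.~\cite{source}. Part (ii) gives convergence whenever $t_1,t_3<1.25$, that is, whenever both amplitudes are bounded on the half-line by a number below $20\pi$.

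For orientation, the LASS phase passes $90^\circ$ near $1.3$~GeV, where $1/\rho\simeq1.19$, and the $I=3/2$ phase stays within about $30^\circ$ in the decay region \cite{Est}. Suppose that the model amplitudes are bounded in the upper half-plane and obey $|T_{1/2}|\le1.2\times16\pi$ and $|T_{3/2}|\le0.6\times16\pi$ on the whole real axis. The maximum principle then gives $r\le0.86$, or $r\le0.64$ without $I=3/2$.

The theorem does not cover the additional time orderings of the four-dimensional equation in ref.~\cite{long}. It bounds the ratio explicitly but not the prefactor $C$ on the real axis. It therefore does not show that a single rescattering is accurate, and we make no new fit to the data. It does establish that the time-ordered ladder defines a unique all-orders amplitude, and that adding rescatterings one at a time approaches it at a guaranteed rate.

\appendix
\section{The kernel on the contour}\label{A}

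The method of this appendix is a Schur test. Such tests have been applied to nonrelativistic zero-range operators below threshold \cite{MS,BMO}.

On $\Gamma$ we set $\epsilon=0$ and write $q=u-iv$, so that $v^2-u^2=y^2$ and $uv=my$. Both $u$ and $v$ increase with $y$, and $0<u<m$. Moreover,
\begin{equation}
0\le v-y=u\sqrt{\frac{m-u}{m+u}}\le\frac{m}{\sqrt8}<0.05 .
\label{vy}
\end{equation}
We put $\kappa(y)=|q|=(y^4+4m^2y^2)^{1/4}\ge y$. Then $|dq/\omega_q|=dy/\kappa$.

\begin{lemma}\label{two}
If $T$ is causal and unitary, then on $\Gamma$
\[
|T|\le\frac{16\pi^2}{b(y)},\qquad b(y)=1.485+0.685\arctan\frac{0.535}{y}.
\]
\end{lemma}

\begin{proof}
We may assume $T\not\equiv0$. The harmonic function $\Im(-1/T)$ is nonnegative, and its boundary values above threshold are at least $\rho/16\pi$. It dominates the Poisson integral of these values. With $s_0=(M-m)^2$ and $\rho=0$ below threshold,
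\[
\frac{16\pi^2}{|T|}\ge\int_0^\infty dx\,\frac{2My}{x^2+(2My)^2}\,\big[\rho(s_0+x)+\rho(s_0-x)\big].
\]
The function $\rho$ is increasing and $s_0>2.99$. Let $x_1=s_0-0.99$. For $x\le x_1$ the bracket is at least $\rho(2.99)+\rho(0.99)>1.631$. For $x>x_1$ it is at least $\rho(4.99)>0.946$. The integral is therefore at least
\[
0.946\,\frac\pi2+0.685\arctan\frac{x_1}{2My}.
\]
Finally, $x_1/2M$ increases with $M$ and exceeds $0.535$ at $M=M_D$.
\end{proof}

\begin{lemma}\label{ker}
Take two points of $\Gamma$ with parameters $y_<\le y_>$ and moduli $\kappa_<\le\kappa_>$. Put $\lambda_-=0.704+1.2\,y_>$ and $\lambda_+=\lambda_-+1.2\,y_<$. Then
\begin{align}
|L|&\le2\sqrt{\frac{\kappa_<\kappa_>}{\lambda_-\lambda_+}}\,,\label{low}\\
|L|&\le\frac{1.072\,\kappa_<}{\sqrt{(y_>-\mu)(y_<+y_>)}}\qquad(y_>>\mu).\label{high}
\end{align}
\end{lemma}

\begin{proof}
$L$ is symmetric, so let $q$ be the point with parameter $y_>$. Both $q\pm p$ and $E_\pm$ lie in the closed fourth quadrant.

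\emph{Length of the path.} Put $\Delta=E_+-E_-$ and $S=(E_++E_-)/2$. Then $|\Delta|\le2|S|$ and $S\Delta=2pq$. Hence $|S|^2\ge\kappa_<\kappa_>$ and
\begin{equation}
|\Delta|\le2\sqrt{\kappa_<\kappa_>}\,.
\label{d1}
\end{equation}
Eliminating $\Delta$ from $S^2+\Delta^2/4=\mu^2+p^2+q^2$ gives
\[
(S^2-p^2)(S^2-q^2)=\mu^2S^2 .
\]
Suppose $|S|<\kappa_>$. Since $\kappa_<\le|S|^2/\kappa_>$, the left side has modulus at least $|S|^2(\kappa_>^2-|S|^2)^2/\kappa_>^2$. Thus $|S|^2\ge\kappa_>(\kappa_>-\mu)$, which also holds if $|S|\ge\kappa_>$. For $y_>>\mu$ we obtain
\begin{equation}
|\Delta|\le2\kappa_<\,(1-\mu/y_>)^{-1/2}.
\label{d2}
\end{equation}

\emph{Distance from the pole.} Write $q\pm p=k'_\pm-ik''_\pm$ and $E_\pm=E'_\pm-iE''_\pm$. For either sign,
\[
E'E''=k'k'',\qquad E'^2-E''^2=\mu^2+k'^2-k''^2 .
\]
These relations imply $0\le E''\le k''$, and so
\[
|E+ik''|^2=\mu^2+k'^2-2E''(k''-E'')\le\mu^2+k'^2 .
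\]
Now decompose
\[
X-E_\pm=M-2m+i(y_<+y_>+k''_\pm)-(E_\pm+ik''_\pm).
\]
For the upper sign, $k'_+\le2m$ and $k''_+\ge y_<+y_>$. For the lower sign, $k'_-\le m$ and, by eq.~(\ref{vy}), $k''_-\ge y_>-y_<-0.05$. Both $\sqrt{\mu^2+4m^2}$ and $\sqrt{\mu^2+m^2}+0.05$ are below $0.568$, and $M-2m>1.59$.

Let $\ell(z)=\sin\varphi\,\Re z+\cos\varphi\,\Im z$ with $0<\varphi<\pi/2$, and put $\ell_\pm=\ell(X-E_\pm)$. The estimates above give
\begin{align*}
\ell_-&\ge1.59\sin\varphi-0.568+2y_>\cos\varphi,\\
\ell_+&\ge1.59\sin\varphi-0.568+2(y_<+y_>)\cos\varphi .
\end{align*}
When both are positive, integration along the straight segment yields
\[
|L|\le|\Delta|\int_0^1\frac{dt}{(1-t)\ell_-+t\ell_+}\le\frac{|\Delta|}{\sqrt{\ell_-\ell_+}},
\]
because the logarithmic mean is at least the geometric mean. The choice $\sin\varphi=0.8$ with eq.~(\ref{d1}) gives (\ref{low}). The choice $\sin\varphi=0.358$, for which $\cos\varphi>0.933$, with eq.~(\ref{d2}) gives (\ref{high}).
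\end{proof}

Define $h(y)=\sqrt{\kappa(y)}/0.85$ for $y\le1.2$, and $h(y)=1$ for $y>1.2$. For a function $w$, let
\[
J_w(y)=\frac1{h(y)}\int_0^\infty\frac{dy'}{\kappa(y')}\,|L(y,y')|\,w(y')\,h(y') .
\]

\begin{lemma}\label{rows}
For all $y>0$, $J_1(y)\le2.48$ and $J_{1/b}(y)\le1.34$.
\end{lemma}

\begin{proof}
Both weights $w=1$ and $w=1/b$ are nondecreasing. Put
\[
\gamma=1.072\,\sup_{y\ge1.2}\frac{w(y)}{\sqrt{1-\mu/y}} .
\]
For $w=1$, $\gamma<1.398$. For $w=1/b$, concavity of the arctangent gives $b\ge1.485+0.344/y$ when $y\ge1.2$. The product $\sqrt{1-\mu/y}\,(1.485+0.344/y)$ is log-concave in $1/y$, so its minimum lies at an endpoint. That minimum exceeds $1.359$, and $\gamma<0.789$. We also use $b(0.4)>2.12$ and $b(1.2)>1.77$.

\emph{The range $y>1.2$.} By eq.~(\ref{high}),
\[
J_w\le\gamma\int_0^y\frac{h(y')\,dy'}{\sqrt{y(y+y')}}+\gamma\,\kappa(y)\int_y^\infty\frac{dy'}{y'^{3/2}\sqrt{y+y'}} .
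\]
Since $\kappa^2\le y^2+2m^2$, Jensen's inequality bounds the mean of $h$ on $[0,1.2]$ by $(0.48+2m^2)^{1/4}/0.85<1$. On this interval $h$ increases while the remaining factor decreases. By Chebyshev's integral inequality we may replace $h$ by $1$. Thus
\[
J_w\le2(\sqrt2-1)\,\big(1+\kappa(y)/y\big)\,\gamma\le1.668\,\gamma .
\]

\emph{The range $y\le1.2$.} By eq.~(\ref{high}), the part $y'>1.2$ contributes at most $\gamma\,g(y)$, where
\[
g(y)=\frac{1.7\sqrt{\kappa(y)}}{1.2\,\big(1+\sqrt{1+y/1.2}\,\big)} .
\]
The derivative with respect to $\ln y$ of the logarithm of the numerator is at least $1/4$, and that of the denominator is below $0.15$. So $g$ increases, with $g(0.4)<0.438$ and $g(1.2)<0.648$.

By eq.~(\ref{low}), the part $y'<1.2$ contributes at most $2\int_0^{1.2}w\,dy'/\sqrt{\lambda_-\lambda_+}$. We split this integral at $y'=0.4$ and distinguish two cases.
\begin{itemize}
\item For $y\le0.4$ we use $\lambda_\pm\ge0.704+1.2y'$. Without $w$, the two pieces are at most $\frac1{1.2}\ln\frac{1.184}{0.704}<0.434$ and $\frac1{1.2}\ln\frac{2.144}{1.184}<0.495$.
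\item For $y\ge0.4$ the first piece is at most $0.4/1.184<0.338$. In the second piece $\lambda_+/\lambda_-\ge1+0.48/2.144$, which lowers $0.495$ to $0.448$.
\end{itemize}
Collecting the three ranges proves the lemma:
\[
\begin{array}{c|c|c|c}
\text{range}&\text{bound on }J_w&w=1&w=1/b\\ \hline
y\le0.4&2[0.434\,w(0.4)+0.495\,w(1.2)]+0.438\,\gamma&2.471&1.315\\
0.4\le y\le1.2&2[0.338\,w(0.4)+0.448\,w(1.2)]+0.648\,\gamma&2.478&1.337\\
y>1.2&1.668\,\gamma&2.332&1.317
\end{array}
\]
\end{proof}

\section{From the contour to the Dalitz plot}\label{B}

Contour rotation goes back to Hetherington and Schick \cite{HS}, and the return to real breakup momenta to Cahill and Sloan \cite{CS}. We need these steps with bounds that are uniform in the order $n$. Let $\Q$ be the open fourth quadrant and $\theta=-\arg q$. The constants $C$ and $c$ below never depend on $n$.

\paragraph{1. Rays.}
In the iterated integral for $f_n(p)$, write each integration variable as $p$ times a positive number. For $p\in\Q$ all momenta then lie on one ray. The energies $\omega_p$, $\omega_q$ and the segment $[E_-,E_+]$ lie in the closure of $\Q$. For $\epsilon>0$ this gives $|E-X|\ge c\,(1+|p|+|q|)$.

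In a sector $\theta_0\le\theta<\pi/2$ with $\theta_0>0$, the constant $c$ can be chosen independent of $\epsilon$. At large momenta this is immediate. At bounded momenta it follows by compactness, since $E-X$ has no zero at $\epsilon=0$. Indeed, for $\theta<\pi/2$ its imaginary part vanishes only at $p=q=0$. At that point, and on the limiting ray $\theta=\pi/2$, its real part is at most $2m+\mu-M<0$.

Equation~(\ref{d1}) holds on rays as well, so
\begin{equation}
|L|\le\frac{C\,|pq|^{1/2}}{1+|p|+|q|}.
\label{Lb}
\end{equation}
By regularity, $T(s_q)$ and $q\,a_0(s_q)$ are bounded in the sector. Since $|\omega_q|^2\ge\big||q|^2-m^2\big|$, all integrals converge absolutely. Hence $f_n$ at $\epsilon>0$ extends analytically from the positive axis to $\Q$. It has a locally uniform limit there as $\epsilon\to0$. In each sector $\theta\ge\theta_0$ there is an $R$ such that
\begin{equation}
|f_n(p)|\le CR^n\min(1,|p|^{1/2}).
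\label{crude}
\end{equation}

\paragraph{2. Monotone paths.}
Call a path \emph{monotone} if it runs from $0$ to $\infty$ inside such a sector, with $\Re q$ and $-\Im q$ strictly increasing. If $p$ lies on a monotone path, the integral (\ref{rec}) may be taken along it.

To see this, note that the points between the path and the ray through $p$ satisfy $\pm(q-p)\in\Q$. There $E_\pm$ are analytic with $\Im E_\pm\le0$, while $\Im X>0$. So $L$ is analytic, and the arc at infinity vanishes by (\ref{Lb}) and (\ref{crude}).

The contour $\Gamma$ is monotone. Appendix~\ref{A} therefore applies to the continuation of the physical terms, and $|f_n|\le Cr_0^n$ on $\Gamma$.

\paragraph{3. Tilting the contour.}
Along $\Gamma$, $\theta$ increases from $\pi/4$ to $\pi/2$. Between $\Gamma$ and the ray $\theta=\pi/4$, the function $\ln|f_n|$ is subharmonic and bounded above. Take $R\ge r_0$ in (\ref{crude}). Since $\theta$ is harmonic, the maximum principle gives
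\[
|f_n|\le C\,r_0^n\,(R/r_0)^{n(2-4\theta/\pi)}
\]
in this region. As $r_0<r$, there is a $\theta_1<\pi/2$ for which the right side is at most $Cr^n$ when $\theta\ge\theta_1$. Let $\Gamma'$ follow $\Gamma$ up to $\theta=\theta_1$ and then continue along that ray. It is monotone, and $|f_n|\le Cr^n$ on it.

\paragraph{4. Bounded deformations.}
Let $\P$ be a monotone path that coincides with $\Gamma'$ outside a bounded set. Parametrize both by $\Re q-\Im q$ and interpolate linearly. This gives monotone paths $\P_t$ with $\P_0=\Gamma'$ and $\P_1=\P$.

For $p$ and $q$ on the same $\P_t$, including the origin, $\Re E_\pm>0$ and $X\notin[E_-,E_+]$. By compactness, both facts survive a displacement of $p$, within the bounded set, by a distance independent of $t$. Large $q$ causes no difficulty, because $q\pm p$ then approaches the direction $\theta_1$.

By analytic continuation, the integral over $\P_t$ thus represents $f_{n+1}$ on $\P_{t'}$ whenever $|t-t'|$ is below a fixed number. The estimate (\ref{Lb}) persists, so
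\[
\sup_{\P_{t'}}|f_{n+1}|\le C\sup_{\P_t}|f_n| .
\]
A fixed number of such steps gives $|f_n|\le Cr^n$ on $\P$. The steps change the prefactor but not the ratio.

\paragraph{5. Small momenta.}
Let $\P$ run straight from $0$ to $M-id$, with $d>0$ small, and then descend to $\Gamma'$. Consider the box
\[
B:\quad 0\le\Re p\le0.16M,\qquad 0\le-\Im p\le0.2\,d .
\]
For real $p\le0.16M$ and real $q\le0.21M$ one has $\omega_p+\omega_q+E_+<0.86M$. So, for small $d$, $L$ is analytic when $p\in B$ and $q$ lies between the real axis and $\P$ with $\Re q\le0.21M$. For $\Re q>0.21M$ we have $q-p\in\Q$, both for $q\in\P$ and, if $p$ is real, for $q$ between $\P$ and the axis.

For real $p\in B$ and $\epsilon>0$ we may therefore move the integral from the real axis to $\P$. The resulting formula extends analytically to all of $B$ and has a limit as $\epsilon\to0$. Here $|L|\le C|p|/(1+|q|)$, and so
\[
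|f_n(p)|\le C|p|\,r^n\qquad(p\in B).
\]

\paragraph{6. The remaining physical momenta.}
These satisfy $0.16M\le p<M/2$. For real $q$, the functions $\omega_q+E_\pm$ have positive derivative once $q>pm/(m+\mu)$, and hence for $q\ge0.12M$. For small $d$ it follows that
\[
\Im(\omega_q+E_\pm)\le-c\,|\Im q|
\]
between the real axis and $\P$, in the range $0.12M\le\Re q\le M$. Beyond this range $q-p\in\Q$.

We may therefore keep the real segment $[0,0.12M]$, descend vertically to $\P$, and follow $\P$ to infinity. The first two pieces lie in $B$, so $|f_n|\le Cr^n$ on the whole path. On the real segment $\omega_q+E_\pm$ are strictly convex in $q$. Thus $L$ has at most logarithmic singularities on the path, and they are integrable uniformly in $p$ and $\epsilon$. The limit $\epsilon\to0$ exists and obeys $|f_{n+1}(p)|\le Cr^n$.

Steps 5 and 6 together give $|f_n(p)|\le Cp\,r^n$ for every physical $p$, as required.

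\end{document}
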